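# The Kobayashi–Hitchin correspondence for Higgs bundles on arbitrary non-compact Gauduchon manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an analytically stable Higgs bundle with integrable trace-free mean curvature admits a Hermitian–Einstein metric on every non-compact Gauduchon manifold. This removes the assumptions on the base, and the pointwise curvature bounds, from existence theorems of Simpson, Mochizuki and Zhang–Zhang. The metric is unique in a natural asymptotic class. On recurrent manifolds we prove that analytic degrees depend only on this class, which answers a question of Mochizuki. We deduce the polystable and semistable correspondences in both directions, and we compute the infimum of the $L^1$ norm of the mean curvature.

## 1. Introduction

### 1.1. Setting

Let $(M,\omega)$ be a connected non-compact Hermitian manifold of dimension $n$ which is Gauduchon: $\partial\bar\partial\omega^{n-1}=0$. Integrals are taken against $\omega^n/n!$, and $L=\sqrt{-1}\Lambda\partial\bar\partial$. Let $(E,\theta)$ be a Higgs bundle of rank $r$, and put $D''=\bar\partial_E+\theta$. For a smooth Hermitian metric $H$ on $E$ let
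$$\Phi(H)=\sqrt{-1}\Lambda\big(F_H+[\theta,\theta^{*H}]\big)^{\perp},$$
where $\perp$ denotes the trace-free part. We call $H$ *Hermitian–Einstein* if $\Phi(H)=0$.

Fix a metric $K$ with $\Phi(K)\in L^1$. A *subsheaf* will mean a saturated $\theta$-invariant coherent subsheaf $S\subset E$. It is *proper* if $0<\operatorname{rk}S<r$. Outside an analytic set $Z$ of codimension at least two, $S$ is a subbundle with $K$-orthogonal projection $\pi$. There the pointwise Chern–Weil formula [Si, Lemma 3.2] reads
$$\kappa(S,K):=\sqrt{-1}\Lambda\Big(\operatorname{tr}F_{K|_S}-\frac{\operatorname{rk}S}{r}\operatorname{tr}F_K\Big)=\operatorname{tr}(\pi\Phi(K))-|D''\pi|^2. \tag{1.1}$$
Put
$$\delta(S,K)=\int_{M\setminus Z}\kappa(S,K)\in[-\infty,\infty).$$
When $\Lambda\operatorname{tr}F_K\in L^1$, this equals $\deg(S,K)-\frac{\operatorname{rk}S}{r}\deg(E,K)$.

We call $(E,\theta,K)$ *stable* (resp. *semistable*) if $\delta(S,K)<0$ (resp. $\le0$) for all proper $S$. This is Simpson's analytic stability. We call it *polystable* if $E=\bigoplus E_j$ as a Higgs bundle, where $\delta(E_j,K)=0$ and $\delta(S,K)<0$ for all subsheaves $S\subset E_j$ with $0<\operatorname{rk}S<\operatorname{rk}E_j$. The sum need not be $K$-orthogonal.

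### 1.2. Previous results

Simpson [Si] proved that stability implies existence on a class of Kähler manifolds of finite volume, for bounded mean curvature. Zhang–Zhang–Zhang [ZZZ] extended this to Gauduchon manifolds satisfying Simpson's assumptions and $d\omega^{n-1}\in L^2$. They also treated semistable bundles.

Mochizuki [Mo] (Kähler, $\theta=0$) and Zhang–Zhang [ZZ] (Gauduchon, Higgs) allowed infinite volume under the following hypothesis.

**(M)** There are an integrable function $\varphi_0\ge0$ and constants $C_1,C_2,b_0$ such that:

1. every bounded $f\ge0$ with $Lf\ge-b\varphi_0$ weakly, where $b>0$, satisfies $\sup f\le C_1b+C_2\int f\varphi_0$;
2. every bounded $f\ge0$ with $Lf\ge0$ satisfies $Lf=0$;
3. $|\Lambda(F_K+[\theta,\theta^{*K}])|\le b_0\varphi_0$.

The main theorem of [ZZ] states that (M) and stability give a Hermitian–Einstein metric $H=Kh$ with $\det h=1$, $h^{\pm1}$ bounded, and $D''h\in L^2$.

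Uniqueness is proved in [Mo] assuming also an exhaustion function $\varrho$ with $d\log\varrho\in L^2$. In [ZZ] it requires in addition $d\omega^{n-1}\in L^2$. Mochizuki left open whether stability of $K$ implies stability of $H$ without extra conditions [Mo, before Remark 2.13].

The strongest later results I know are due to Wu–Zhang [WZ], for $\theta=0$.

- They prove existence, for bounded $\Phi(K)$, on the complement of a closed set in a compact complex manifold, with a metric equivalent to a Riemannian metric on that compact manifold. They also allow a sign condition in place of the Gauduchon equation, a variant not considered here.
- They answer Mochizuki's question and prove the converse implications on Zariski open subsets of compact Kähler manifolds. They give related results on $\mathbb C$, on its products with compact Kähler manifolds, and in the Gauduchon setting.
- Because of the infinite volume, they defer the semistable correspondence on $\mathbb C$ to a separate preprint, which I have not seen.

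Li–Mochizuki [LM, Proposition 2.11] treat Riemann surfaces when the background curvature has compact support. In another direction, Ni–Ren [NR] and Ni [Ni] showed on complete Kähler manifolds that a suitable solution of a scalar Poisson equation makes stability unnecessary.

### 1.3. Results

Call $M$ *recurrent* if every bounded $C^2$ function with $Lf\ge0$ is constant, and *transient* otherwise.

Fix $V\in C_c^\infty(M)$ with $V\ge0$ and $V\not\equiv0$. For every locally Lipschitz integrable $g\ge0$, the equation $(-L+V)w=g$ has a smallest nonnegative solution $Gg$ (Lemma 2.1). Call a function $f$ *negligible* if $|f|\le Gg$ for some such $g$. This notion does not depend on $V$.

On a recurrent manifold it has a simple description (Lemma 2.3):
$$f\text{ is negligible}\iff |f|\le w\text{ for some smooth }w\text{ with }Lw\in L^1\text{ and }\int_M Lw=0. \tag{1.2}$$
In particular, bounded functions are then negligible.

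Write $H\sim K$ if $|\log(K^{-1}H)|$ is negligible. Equivalently, $e^{-w}K\le H\le e^wK$ for a negligible $w$, so $\sim$ is an equivalence relation. Put
$$\mathcal M(K)=\{H:\ H\sim K,\ \det H=\det K\}.$$

**Theorem A.** *Let $(M,\omega)$ be any connected non-compact Gauduchon manifold, and let $\Phi(K)\in L^1$. If $(E,\theta,K)$ is stable, then $\mathcal M(K)$ contains exactly one Hermitian–Einstein metric $H=Ke^s$. It satisfies*
$$|s|\le C+G|\Phi(K)|,\qquad \int_{\{|s|\le T\}}|D''s|^2<\infty\quad\text{for all }T<\infty. \tag{1.3}$$
*If $M$ is transient, the same holds without stability.*

**Theorem B.** *Let $M$ be recurrent. If $H\sim K$ and $\Phi(H),\Phi(K)\in L^1$, then $\delta(S,H)=\delta(S,K)$ for every subsheaf $S$.*

Let $|\cdot|_1$ denote the sum of the absolute values of the eigenvalues.

**Theorem C.** *Let $M$ be recurrent and $\Phi(K)\in L^1$.*

1. *$\mathcal M(K)$ contains a Hermitian–Einstein metric if and only if $(E,\theta,K)$ is polystable. Any two such metrics differ by an automorphism of $(E,\theta)$. There is exactly one if and only if $(E,\theta,K)$ is stable.*

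2. *With $S$ ranging over all subsheaves, including $0$,*
$$\inf_{H\in\mathcal M(K)}\int_M|\Phi(H)|_1=2\max_S\delta(S,K).$$
*The infimum is unchanged if $H$ must be mutually bounded with $K$. In particular, it vanishes if and only if $(E,\theta,K)$ is semistable.*

3. *Suppose that $(E,\theta,K)$ is semistable and $G|\Phi(K)|$ is bounded. Let $\varphi\ge|\Phi(K)|$ be smooth, positive and integrable. Then there are $H_k\in\mathcal M(K)$, each mutually bounded with $K$, such that $\sup_M|\Phi(H_k)|/\varphi\to0$.*

**Corollary D.** *Under (M), $M$ is recurrent and $G|\Phi(K)|$ is bounded. Hence Theorem A contains the main theorem of [ZZ]. With no further hypothesis, the metric $H$ of that theorem is unique and $(E,\theta,H)$ is stable. Conversely, the existence of such a metric implies that $(E,\theta,K)$ is polystable.*

The new points are the following.

- Existence requires no condition on the base beyond the Gauduchon equation. The only curvature condition is the integrability used to define $\delta$.
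- Uniqueness, the converse, and the answer to Mochizuki's question hold on every recurrent Gauduchon manifold.
- The semistable correspondence holds in infinite volume, as a case of an exact formula that also covers unstable bundles.

Existence in the transient case is the easy part, and follows the idea of [NR, Ni]. Section 6 shows that unbounded $s$ really occurs, and that recurrence is necessary in Theorems B and C(1)–(2).

We use the exhaustion method of [Mo, ZZ] and the construction of destabilizing subsheaves from [UY, Si]. The difficulty is that the rescaled solutions have no global bound, and $|\Phi(K)|\,G|\Phi(K)|$ need not be integrable. We normalize on a compact set, as in [LM], and test the equation only against *bounded* functions of $s$. Theorem B rests on a Stokes lemma that requires no gradient bound.

## 2. Potential theory

Much of this section adapts classical arguments; see [Pi].

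Write $L=\frac12\Delta+X$, with $X$ a real vector field. The Gauduchon condition says that $L^*1=0$, so $L^*=\frac12\Delta-X$. On a smooth domain $\Omega\Subset M$ with outer normal $\nu$,
$$\int_\Omega(\chi Lf-fL^*\chi)=\int_{\partial\Omega}\Big(\tfrac12\chi\,\partial_\nu f-\tfrac12f\,\partial_\nu\chi+\chi f\langle X,\nu\rangle\Big). \tag{2.1}$$

Put $P=-L+V$ and $B=\operatorname{supp}V$. Choose connected smooth domains $B\subset M_1\Subset M_2\Subset\cdots$ exhausting $M$. Let $\mathcal D$ be the space of real, locally Lipschitz, integrable functions, and $\mathcal D_+$ its nonnegative cone.

For $g\in\mathcal D$, define $G_ig$ and $\chi_i$ on $M_i$ by
$$PG_ig=g,\qquad P^*\chi_i=V,\qquad G_ig=\chi_i=0\ \text{ on }\partial M_i.$$
Since $P1=P^*1=V$, the maximum principle gives $0\le G_iV\le1$ and $0\le\chi_i\le1$. By (2.1),
$$\int VG_ig=\int_{M_i}\chi_ig. \tag{2.2}$$

**Lemma 2.1.** *For $g\in\mathcal D$, the limit $Gg=\lim G_ig$ exists in $C^2_{\rm loc}$. If $g\ge0$, it is the smallest nonnegative solution of $Pw=g$.*

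*Proof.* By linearity assume $g\ge0$. For $i>j$, the function $G_ig-G_jg$ is nonnegative and annihilated by $P$ on $M_j$. By (2.2), $\int VG_ig\le\int g$. Harnack's inequality and Schauder estimates now give convergence. Any nonnegative solution dominates each $G_ig$ by the maximum principle. ∎

If $G'$ is defined using another function $V'$, then $PG_i'g\le g+VG'g$ for $g\in\mathcal D_+$. Hence $G'g\le G(g+VG'g)$, and negligibility does not depend on $V$.

Put $\gamma=GV$, so that $0\le\gamma\le1$.

**Lemma 2.2.** *Let $g\in\mathcal D_+$. Let $f$ be a continuous function that is either negligible on $M$, or defined on $\overline{M_j}$ and zero on $\partial M_j$. Suppose that $f$ is $C^2$ and $Lf\ge-g$ on $\{f>0\}$. Then*
$$f\le Gg+m\gamma,\qquad m=\max_Bf^+.$$

*Proof.* On $\{f>0\}$ we have $Pf\le g+mV=P(Gg+m\gamma)$. The case of $\overline{M_j}$ follows from the maximum principle.

In the other case $f\le Gq$ with $q\in\mathcal D_+$. The function $z_i=Gq-G_iq$ is nonnegative, satisfies $Pz_i=0$, and dominates $f$ on $\partial M_i$. Hence $f\le Gg+m\gamma+z_i$ on $M_i$. Finally $z_i\to0$. ∎

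**Lemma 2.3.**

(a) *If $M$ is transient, then $\gamma<1$ everywhere, and every negligible $C^2$ function with $Lf\ge0$ is nonpositive.*

(b) *If $M$ is recurrent, then $\gamma\equiv1$, and every negligible $C^2$ function with $Lf\ge0$ is constant. Moreover $\chi_i\to1$ locally uniformly, (1.2) holds, and*
$$\int VGg=\int g,\qquad\int LGg=0\qquad(g\in\mathcal D). \tag{2.3}$$

*Proof.* Since $P(1-\gamma)=0$, either $\gamma<1$ everywhere or $\gamma\equiv1$. Let $f$ be negligible with $Lf\ge0$.

Suppose $\gamma<1$. Then $L(-\gamma)=V(1-\gamma)$ is nonnegative and not identically zero, so $M$ is transient. Lemma 2.2 gives $f\le m\gamma$, and hence $m\le m\max_B\gamma$. Thus $m=0$ and $f\le0$.

Suppose $\gamma\equiv1$. Constants are then negligible, so we may assume $\max_Bf=0$. Lemma 2.2 gives $f\le0$, and $f$ is constant by the strong maximum principle. In particular $M$ is recurrent.

In this case (2.2) gives $\int V(1-\chi_i)\to0$. Since $1-\chi_i\ge0$ and $P^*(1-\chi_i)=0$, Harnack's inequality gives $\chi_i\to1$ locally uniformly. Then (2.3) follows from (2.2) and $LGg=VGg-g$.

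Every $g\in\mathcal D_+$ has a smooth integrable majorant, so (2.3) gives the forward implication in (1.2). Conversely, let $w\ge0$ be as in (1.2), and put $q=Pw\in\mathcal D$. The maximum principle gives $w\ge G_iq$. Thus $z=w-Gq$ satisfies $z\ge0$, $Pz=0$, and
$$\int Vz=\int Vw-\int q=\int Lw=0.$$
Hence $z=0$ and $w\le G|q|$. ∎

**Lemma 2.4.** *Let $M$ be recurrent. If $g\in C^\infty\cap L^1$ and $\int g=0$, then $Lv=g$ has a smooth negligible solution.*

*Proof.* On $C^1(\overline{M_1})$ define $\mathcal Tv=G(Vv)|_{\overline{M_1}}$. Since $|G(Vv)|\le\sup|v|$ on $M$, Schauder estimates show that $\mathcal T$ is compact.

If $\mathcal Tv=v$, then $G(Vv)$ is bounded and annihilated by $L$, hence constant. So $\ker(1-\mathcal T)$ consists of the constants, and the range of $1-\mathcal T$ has codimension one. By (2.3), this range is contained in $\{q:\int Vq=0\}$, and hence equals it.

Also $\int VGg=0$. We can therefore solve $(1-\mathcal T)v_0=-Gg$ on $\overline{M_1}$. The function $v=G(Vv_0-g)$ is negligible and extends $v_0$. Thus $Pv=Vv-g$, that is, $Lv=g$. ∎

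**Lemma 2.5 (Stokes lemma).** *Let $M$ be recurrent, and let $Z$ be a closed analytic subset of codimension at least two. Let $f\in C^2(M\setminus Z)$ be negligible, and suppose that $Lf$ is bounded below by an integrable function. Then $Lf\in L^1$ and $\int_{M\setminus Z}Lf=0$.*

*Proof.* Let $|f|\le w=Gg$, and put $f_1=f-w\le0$. This function is locally bounded on $M$, and $Lf_1$ has an integrable lower bound.

Fix $i$. Within a compact set, the $t$-neighbourhood of $Z$ has volume $O(t^4)$. Choose smooth cutoffs $0\le\eta_t\le1$ on $\overline{M_i}$ that vanish near $Z$, equal $1$ outside this neighbourhood, and satisfy $|\nabla^j\eta_t|\le Ct^{-j}$ for $j=1,2$. Their first and second derivatives tend to zero in $L^1$ as $t\to0$.

On $\partial M_i$ we have $\eta_t\chi_i=0$ and $\partial_\nu(\eta_t\chi_i)\le0$. Since $f_1\le0$, (2.1) gives
$$\int_{M_i}\eta_t\chi_i\,Lf_1\le\int_{M_i}f_1\,L^*(\eta_t\chi_i).$$
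Let $t\to0$. Fatou's lemma and $L^*\chi_i=V(\chi_i-1)$ give
$$\int_{M_i\setminus Z}\chi_i\,Lf_1\le\int V(1-\chi_i)|f_1|.$$
Now let $i\to\infty$. Fatou's lemma shows that $Lf_1\in L^1$ and $\int Lf_1\le0$. By (2.3), $Lf\in L^1$ and $\int Lf\le0$. The argument now applies to $-f$, which gives equality. ∎

## 3. Local analysis

Let $H=Kh$, where $h=e^s$ and $\operatorname{tr}s=0$. At a given point choose a $K$-unitary eigenbasis of $s$, with eigenvalues $\lambda_a$. Write $A_{ab}$ for the entry in row $a$ and column $b$ of an endomorphism-valued form $A$.

For smooth $f:\mathbb R\to\mathbb R$, put $f[x,y]=\frac{f(x)-f(y)}{x-y}$, with $f[x,x]=f'(x)$. The usual formula for the derivative of a matrix function gives
$$(D''f(s))_{ab}=f[\lambda_a,\lambda_b]\,(D''s)_{ab}. \tag{3.1}$$
The same holds for $D'=\partial_K+\theta^{*K}$. Define
$$\psi_m(t)=\int_0^me^{xt}\,dx=\frac{e^{mt}-1}{t},\qquad Q_f(s)=\sum_{a,b}f[\lambda_a,\lambda_b]\,\psi_1(\lambda_a-\lambda_b)\,|(D''s)_{ab}|^2.$$
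For $m>0$, the function $\psi_m(t)$ is positive and increasing in both $m$ and $t$. Thus $Q_f\ge0$ when $f$ is nondecreasing.

For $f(t)=t$, the following identity is the one used in [NZ, ZZZ, ZZ].

**Lemma 3.1.** *Let $\tilde f(t)=\int_0^tf$. Then*
$$L\operatorname{tr}\tilde f(s)=Q_f(s)+\operatorname{tr}\big((\Phi(K)-\Phi(H))f(s)\big). \tag{3.2}$$
*If $c\ge0$ and $\rho=(c+|s|^2)^{1/2}$, then wherever $\rho>0$,*
$$\rho L\rho\ge\operatorname{tr}\big((\Phi(K)-\Phi(H))s\big). \tag{3.3}$$

*Proof.* Put $\alpha=h^{-1}D'h$. Since $\det h=1$, the standard curvature formula is $\Phi(H)-\Phi(K)=\sqrt{-1}\Lambda D''\alpha$. By (3.1), $\alpha_{ba}=\psi_1(\lambda_a-\lambda_b)(D's)_{ba}$. In particular $\operatorname{tr}(f(s)\alpha)=\partial\operatorname{tr}\tilde f(s)$. Therefore
$$\operatorname{tr}(f(s)D''\alpha)=\bar\partial\partial\operatorname{tr}\tilde f(s)-\operatorname{tr}(D''f(s)\wedge\alpha).$$
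Since $\partial_Ks=(\bar\partial s)^*$ and $[\theta^*,s]=-[\theta,s]^*$, we have
$$-\sqrt{-1}\Lambda\big((D''s)_{ab}\wedge(D's)_{ba}\big)=|(D''s)_{ab}|^2.$$
This proves (3.2).

For $f(t)=t$, the left side of (3.2) is $\rho L\rho+|\bar\partial\rho|^2$. Also $\rho\,\bar\partial\rho=\sum_a\lambda_a(\bar\partial s)_{aa}$, so $|\bar\partial\rho|^2\le\sum_a|(\bar\partial s)_{aa}|^2\le Q_f(s)$. This gives (3.3). ∎

The next two lemmas are variants of known results [Do92, ZZZ, WZ]. We prove them because we need a weighted Higgs version. The rescaling argument follows [Do85], and the start of the continuity path follows [LT].

**Lemma 3.2.** *Let $\Omega\Subset M$ be a smooth domain. Consider smooth metrics $H=Ke^s$ on $\overline\Omega$ with $\operatorname{tr}s=0$ and with $|s|+|\Phi(H)|$ uniformly bounded. Then $|\nabla s|$ is uniformly bounded on compact subsets of $\Omega$. If also $s|_{\partial\Omega}=0$, it is uniformly bounded on $\overline\Omega$.*

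*Proof.* Since $\operatorname{tr}F_H=\operatorname{tr}F_K$, the hypotheses bound $\Lambda F_H$. In local holomorphic frames, the matrix $\mathsf H$ of $H$ therefore satisfies
$$\omega^{j\bar k}\big(\partial_j\partial_{\bar k}\mathsf H-\partial_{\bar k}\mathsf H\,\mathsf H^{-1}\partial_j\mathsf H\big)=O(1).$$

Let $d$ be the distance to $\partial\Omega$. If the first assertion fails, choose a sequence along which $\max d|\nabla s|\to\infty$. If the second fails, use $\max|\nabla s|$ instead. Dilate holomorphic coordinates about the maximum points by the value of $|\nabla s|$ there.

The dilated matrices have locally bounded gradients, and their gradients at the origin are bounded away from zero. By interior and boundary $W^{2,p}$ estimates, a subsequence converges in $C^1_{\rm loc}$ to a nonconstant $\mathsf H$, with $\mathsf H^{\pm1}$ bounded. Its domain is $\mathbb C^n$ or, in the second case only, possibly a closed half-space.

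In the second case, (3.3) gives $L|s|\ge-C$ where $s\ne0$. Comparison with the solution of $Lv=-C$, $v|_{\partial\Omega}=0$, gives $|s|\le C'd$. A half-space limit would thus be constant, so none occurs.

On $\mathbb C^n$, after a linear change of coordinates, the limit is smooth and satisfies
$$\sum_j\partial_j\partial_{\bar j}\mathsf H=\sum_j(\partial_j\mathsf H)^*\mathsf H^{-1}\partial_j\mathsf H\ge0.$$
It follows that
$$\sum_j\partial_j\partial_{\bar j}(\mathsf H^{-1})=\sum_j\mathsf H^{-1}(\partial_j\mathsf H)\mathsf H^{-1}(\partial_j\mathsf H)^*\mathsf H^{-1}\ge0.$$
The averages of a bounded subharmonic function over large concentric balls tend to its supremum. So the averages of $\mathsf H$ and $\mathsf H^{-1}$ tend to matrices $A\ge\mathsf H$ and $A'\ge\mathsf H^{-1}$. The averages of $|A-\mathsf H|\le\operatorname{tr}(A-\mathsf H)$ tend to zero, so $A'=A^{-1}$. Hence $A\le\mathsf H\le A$, a contradiction. ∎

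For the equations below, bounds on $s$ and $\nabla s$ give bounds on all derivatives, by $W^{2,p}$ and Schauder estimates.

**Lemma 3.3.** *Let $\Omega\Subset M$ be a smooth domain, and let $\tau>0$ be smooth on $\overline\Omega$. There is a smooth metric $H=Ke^s$ on $\overline\Omega$ with*
$$\Phi(H)+\tau s=0,\qquad\operatorname{tr}s=0,\qquad s|_{\partial\Omega}=0.$$

*Proof.* For $t\in[0,1]$ put $K_t=K\exp((1-t)\Phi(K)/\tau)$. Consider the problem
$$\Phi(H)+\tau\sigma=0,\qquad\sigma=\log(K_t^{-1}H),\qquad\det H=\det K,\qquad H|_{\partial\Omega}=K.$$
At $t=0$ it is solved by $H=K$.

*Openness.* Vary a solution as $He^\xi$, where $\xi\in C^{2,\alpha}$ is trace-free, $H$-self-adjoint and zero on $\partial\Omega$. Conjugate the equation by $e^{\xi/2}$ to make it $H$-self-adjoint. The linearization is
$$\xi\mapsto\sqrt{-1}\Lambda D''D'_H\xi+\tau\dot\sigma.$$
Its principal part is that of the scalar operator $-L$, so its index is zero. In an $H$-unitary eigenbasis of $\sigma$, each $\dot\sigma_{ab}$ is a positive multiple of $\xi_{ab}$. An element of the kernel therefore satisfies
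$$\tfrac12L|\xi|^2=|D''\xi|_H^2+\tau\operatorname{tr}(\dot\sigma\xi)\ge0,$$
and so vanishes. The implicit function theorem applies.

*Closedness.* By (3.3) with $K_t$ in place of $K$, we have $L|\sigma|\ge\tau|\sigma|-|\Phi(K_t)|$ where $\sigma\ne0$. The maximum principle bounds $\sigma$ uniformly in $t$. This bounds $s$ and $\Phi(H)$, and Lemma 3.2 gives compactness. So there is a solution at $t=1$. ∎

## 4. The destabilizing subsheaf

Write $\Phi_0=\Phi(K)$, and fix a smooth, positive, integrable function $\varphi\ge|\Phi_0|$. For $\varepsilon>0$, let $s=s_{\varepsilon,i}$ be given by Lemma 3.3 on $M_i$ with $\tau=\varepsilon\varphi$.

By (3.3), $L|s|\ge\varepsilon\varphi|s|-|\Phi_0|$ where $s\ne0$. The maximum principle and Lemma 2.2 give
$$\varepsilon|s|\le1,\qquad |s|\le G|\Phi_0|+\gamma\max_B|s|. \tag{4.1}$$

Again by (3.3), $L(1+|s|^2)^{1/2}\ge-|\Phi_0|$. The local maximum principle [GT, Theorem 9.20] gives
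$$\max_B|s|\le C\big(1+\|s\|_{L^2(M_1)}\big), \tag{4.2}$$
with $C$ independent of $\varepsilon$ and $i$.

On $\partial M_i$, both $\operatorname{tr}\tilde f(s)$ and its differential $f(0)\,d\operatorname{tr}s$ vanish. Integrating (3.2), and using (2.1) with $\chi=1$, we obtain for every bounded smooth $f$
$$\int_{M_i}Q_f(s)=-\int_{M_i}\operatorname{tr}\big((\Phi_0+\varepsilon\varphi s)f(s)\big)\le2\sqrt r\,\sup|f|\int_M\varphi. \tag{4.3}$$

We use the regularity theorem of Uhlenbeck–Yau [UY]; see also [Po]. It is a local result.

> If $\pi\in W^{1,2}_{\rm loc}(\operatorname{End}E)$ satisfies $\pi=\pi^*=\pi^2$ and $(1-\pi)\bar\partial\pi=0$ almost everywhere, then $\pi$ is almost everywhere the orthogonal projection onto a saturated coherent $\mathcal O_M$-submodule of $E$.

**Proposition 4.1.** *Let $s_k=s_{\varepsilon_k,i_k}$ with $i_k\to\infty$. Let $m_k\to\infty$, and suppose that $u_k=s_k/m_k$ is uniformly bounded on $B$. Then a subsequence of $u_k$ converges, almost everywhere and in $L^2_{\rm loc}$, to a trace-free $u$ with constant eigenvalues. Along this subsequence:*

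(a) *If $u=0$, then $\max_B|u_k|\to0$.*

(b) *If $u\ne0$, there is a proper subsheaf $S$ with $\delta(S,K)\ge0$. If moreover $m_k=1/\varepsilon_k$, then $\delta(S,K)\ge\frac12\int\varphi|u|_1$.*

*Proof.* By (4.1), $u_k$ is uniformly bounded on each compact set. Let $\mu_a$ be its eigenvalues. For $f_k(t)=f(t/m_k)$, rescaling gives
$$Q_{f_k}(s_k)=\sum_{a,b}f[\mu_a,\mu_b]\,\psi_{m_k}(\mu_a-\mu_b)\,|(D''u_k)_{ab}|^2. \tag{4.4}$$

**Step 1: compactness.** Take $f=\tanh$. By (4.3), the integral of (4.4) is uniformly bounded. On a fixed compact set, all coefficients in (4.4) are at least some $c>0$, and those with $a=b$ are at least $cm_k$.

Since $u_k$ is self-adjoint, it is therefore bounded in $W^{1,2}_{\rm loc}$. A subsequence converges almost everywhere and in $L^2_{\rm loc}$ to a trace-free $u$. For $1\le j\le r$,
$$\bar\partial\operatorname{tr}u_k^j=j\sum_a\mu_a^{j-1}(\bar\partial u_k)_{aa}\longrightarrow0\quad\text{in }L^2_{\rm loc}.$$
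So the real functions $\operatorname{tr}u^j$ are constant, and hence so are the eigenvalues of $u$. Dividing (4.2) by $m_k$ proves (a).

**Step 2: approximate projections.** Suppose $u\ne0$, and let $\beta<0$ be its largest negative eigenvalue. Choose a smooth nonincreasing function $p$ with $p=1$ on $(-\infty,\beta]$ and $p=0$ on $[0,\infty)$. Put $A=\sup|p'|$.

Then $p_k=p(u_k)$ converges boundedly almost everywhere to $\pi=p(u)$. This is the orthogonal projection onto the negative eigenspaces of $u$. Its rank lies strictly between $0$ and $r$.

Let $Q_k$ denote (4.4) for $f=-p$. The numbers $c_{ab}=-p[\mu_a,\mu_b]$ satisfy
$$0\le c_{ab}\le\min\big(A,|\mu_a-\mu_b|^{-1}\big).$$
For all real $t$,
$$\psi_m(t)\ge(1-e^{-m/A})\min(A,|t|^{-1}).$$
Indeed, for $t\le-1/A$ this follows from the formula for $\psi_m$, and for $t\ge-1/A$ it follows from monotonicity in $t$. Since $|(D''p_k)_{ab}|=c_{ab}|(D''u_k)_{ab}|$, we obtain on all of $M_{i_k}$
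$$Q_k\ge(1-e^{-m_k/A})\,|D''p_k|^2. \tag{4.5}$$
By (4.3), $\int Q_k$ is bounded. Hence $p_k\rightharpoonup\pi$ in $W^{1,2}_{\rm loc}$.

**Step 3: the limit defines a subsheaf.** Choose continuous functions $\xi,\eta:\mathbb R\to[0,1]$ such that:

- $\xi=0$ on $(-\infty,\beta/2]$ and $\xi=1$ on $[0,\infty)$;
- $\eta=1$ on $(-\infty,\beta]$ and $\eta=0$ on $[\beta/2,\infty)$.

If $\xi(\mu_a)\eta(\mu_b)\ne0$, then $\mu_a>\mu_b$, and so $\psi_{m_k}(\mu_a-\mu_b)\ge m_k$. Therefore
$$|\xi(u_k)(D''p_k)\eta(u_k)|^2\le\frac A{m_k}Q_k.$$
Now $\xi(u_k)\to1-\pi$ and $\eta(u_k)\to\pi$ boundedly almost everywhere. Passing to the weak limit gives $(1-\pi)(D''\pi)\pi=0$. Since $\pi^2=\pi$, this says that $(1-\pi)D''\pi=0$.

The $(0,1)$-part of this equation and the regularity theorem give a saturated coherent $S\subset E$. The $(1,0)$-part is $(1-\pi)\theta\pi=0$. So the induced map $S\to(E/S)\otimes\Omega^1$ vanishes generically. It vanishes everywhere because $E/S$ is torsion-free. Thus $S$ is a proper subsheaf.

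**Step 4: the degree.** By (4.3) and (4.5),
$$\int_{M_{i_k}}\operatorname{tr}(\Phi_0p_k)-(1-e^{-m_k/A})\int_{M_{i_k}}|D''p_k|^2\ \ge\ -\varepsilon_k\int_{M_{i_k}}\varphi\operatorname{tr}(s_kp_k).$$
The right side is nonnegative because $t\,p(t)\le0$. Since $|p_k|\le\sqrt r$ and $\Phi_0\in L^1$, the first integral tends to $\int_M\operatorname{tr}(\Phi_0\pi)$. Weak lower semicontinuity on an exhaustion by compact sets gives
$$\int_M|D''\pi|^2\le\liminf\int_{M_{i_k}}|D''p_k|^2.$$
Hence $\delta(S,K)\ge0$.

If $m_k=1/\varepsilon_k$, then $\varepsilon_ks_k=u_k$, and $|u_k|\le1$ by (4.1). By dominated convergence, the right side then tends to $-\int\varphi\operatorname{tr}(u\pi)=\frac12\int\varphi|u|_1$. ∎

## 5. Proofs of the main results

### Proof of Theorem B

On $M\setminus Z$ put
$$f=\log\frac{\det(H|_S)}{\det(K|_S)}-\frac{\operatorname{rk}S}{r}\log\frac{\det H}{\det K}.$$
Then $|f|\le2r|\log(K^{-1}H)|$, so $f$ is negligible. By (1.1),
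$$Lf=\kappa(S,K)-\kappa(S,H)\ge\kappa(S,K)-\sqrt r\,|\Phi(H)|.$$
If $\delta(S,K)$ is finite, the right side is integrable. Lemma 2.5 then gives $\delta(S,H)=\delta(S,K)$. The same argument applies with $H$ and $K$ interchanged. In the only remaining case, both degrees are $-\infty$. ∎

### Proof of Theorem A

*Existence.* Put $s_k=s_{1/k,k}$ and $m_k=\max_B|s_k|$. We claim that $m_k$ is bounded.

If $M$ is transient, then $\max_B\gamma<1$, and (4.1) gives
$$\big(1-\max_B\gamma\big)m_k\le\max_BG|\Phi_0|.$$
Suppose instead that $(E,\theta,K)$ is stable and that $m_k\to\infty$ along a subsequence. Apply Proposition 4.1. Case (a) is impossible because $\max_B|u_k|=1$, and case (b) contradicts stability. This proves the claim.

By (4.1), $|s_k|\le G(|\Phi_0|+CV)$. By Lemma 3.2, a subsequence converges in $C^\infty_{\rm loc}$ to some $s$ with the same bound. Thus $H=Ke^s$ lies in $\mathcal M(K)$ and satisfies the first estimate in (1.3). Also $\Phi(H)=-\lim\varphi s_k/k=0$.

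Fatou's lemma and (4.3) give $\int_MQ_{\tanh}(s)<\infty$. On $\{|s|\le T\}$ we have $Q_{\tanh}(s)\ge c_T|D''s|^2$ with $c_T>0$. This proves the second estimate.

*Uniqueness.* Let $H_1$ and $H_2=H_1e^s$ be Hermitian–Einstein metrics in $\mathcal M(K)$. The function $f=(1+|s|^2)^{1/2}-1$ is negligible, and $Lf\ge0$ by (3.3). If $M$ is transient, Lemma 2.3 gives $s=0$.

If $M$ is recurrent, Lemma 2.3 shows that $|s|$ is constant. Identity (3.2), applied to the function $t\mapsto t$, then gives
$$D''s=0. \tag{5.1}$$
So $s$ is parallel for $H_1$ and commutes with $\theta$. If $s\neq0$, then, being trace-free, it has a proper eigenbundle $S$, and $\delta(S,H_1)=0$. Theorem B gives $\delta(S,K)=0$, contradicting stability. ∎

### Proof of Theorem C(1)

*Necessity.* Let $H\in\mathcal M(K)$ be Hermitian–Einstein. Theorem B gives
$$\delta(S,K)=-\int|D''\pi^H_S|_H^2\le0,$$
where $\pi_S^H$ is the $H$-orthogonal projection. If equality holds, $\pi^H_S$ extends across $Z$ by Hartogs' theorem. The extension is a holomorphic orthogonal projection commuting with $\theta$, so $S$ splits off. Hence an $H$-orthogonal decomposition into the largest possible number of nonzero Higgs subbundles exhibits polystability.

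*Sufficiency.* Let $E=\bigoplus_{j=1}^\ell E_j$ exhibit polystability. Put $r_j=\operatorname{rk}E_j$, $K_j=K|_{E_j}$ and $\kappa_j=\kappa(E_j,K)$. Each $\kappa_j$ is smooth and integrable, with integral zero.

The $K$-orthogonal projection $\pi_j$ onto $E_j$ has $D''\pi_j\in L^2$, by (1.1). The Gauss–Codazzi equation gives
$$|\Phi(K_j)|\le|\Phi_0|+C|D''\pi_j|^2\in L^1.$$
For $S\subset E_j$, the density (1.1) computed inside $E_j$ is $\kappa(S,K)-\frac{\operatorname{rk}S}{r_j}\kappa_j$. Hence $(E_j,\theta,K_j)$ is stable. Theorem A gives a Hermitian–Einstein metric $H_j\in\mathcal M(K_j)$.

By Lemma 2.4, choose a negligible $v_j$ with $Lv_j=\kappa_j/r_j$. Put $H=\bigoplus e^{v_j}H_j$. On $E_j$, the full mean curvature of $H$ is the scalar
$$\frac{\sqrt{-1}\Lambda\operatorname{tr}F_{K_j}}{r_j}-Lv_j=\frac{\sqrt{-1}\Lambda\operatorname{tr}F_K}{r}.$$
This does not depend on $j$, so $\Phi(H)=0$. Also $H\sim K':=\bigoplus K_j$.

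We next show that $K'\sim K$. The function $w=\log(\det K'/\det K)$ is nonnegative by Fischer's determinant inequality, and $Lw=-\sum\kappa_j$. By (1.2), $w$ is negligible. Cauchy–Schwarz gives $K\le\ell K'$. So the eigenvalues of $\log(K^{-1}K')$ are at least $-\log\ell$, and their sum is $w$. Their absolute values are therefore at most $w+r\log\ell$. Hence $K'\sim K$.

Finally, $\log(\det H/\det K)=w+\sum r_jv_j$ is negligible and annihilated by $L$. It is therefore constant. A constant multiple of $H$ lies in $\mathcal M(K)$.

*The set of solutions.* The proof of (5.1) did not use stability. So any two solutions differ by the Higgs automorphism $e^{s/2}$. If $\ell\ge2$, rescaling the summands by constants, with the determinant fixed, gives distinct solutions. If $\ell=1$, the bundle is stable and Theorem A gives uniqueness. ∎

### Proof of Theorem C(2) and C(3)

A trace-free self-adjoint endomorphism $\Phi$ satisfies $\operatorname{tr}(\pi\Phi)\le\frac12|\Phi|_1$ for every orthogonal projection $\pi$. Theorem B therefore gives
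$$2\delta(S,K)\le\int|\Phi(H)|_1\qquad\text{for all }S\text{ and all }H\in\mathcal M(K). \tag{5.2}$$
(If $\Phi(H)\notin L^1$, there is nothing to prove.)

Fix $k$ and let $i\to\infty$. By (4.1) and Lemma 3.2, a subsequence of $s_{1/k,i}$ converges in $C^\infty_{\rm loc}$ to some $\sigma_k$ on $M$. The metric $H_k=Ke^{\sigma_k}$ lies in $\mathcal M(K)$, and
$$\Phi(H_k)=-\varphi\,\sigma_k/k,\qquad|\sigma_k|\le k,\qquad|\sigma_k|\le G|\Phi_0|+\max_B|\sigma_k|. \tag{5.3}$$

Choose $i_k\ge k$ with $|s_{1/k,i_k}-\sigma_k|\le1$ on $M_k$. Apply Proposition 4.1 with $\varepsilon_k=1/k$ and $m_k=k$. Along a subsequence, $\sigma_k/k\to u$ almost everywhere. By dominated convergence,
$$\int|\Phi(H_k)|_1\longrightarrow\int\varphi|u|_1\le2\delta(S,K),$$
where $S$ is given by the proposition if $u\ne0$, and $S=0$ otherwise. Together with (5.2), this proves (2), including the fact that the maximum is attained.

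In the semistable case we must have $u=0$. Proposition 4.1(a) then gives $\max_B|\sigma_k|/k\to0$. If $G|\Phi_0|$ is bounded, (5.3) gives $\sup_M|\Phi(H_k)|/\varphi\to0$. This proves (3). ∎

### Proof of Corollary D

Let $f$ be bounded and $C^2$, with $Lf\ge0$. Then $Le^f=e^f(Lf+|\partial f|^2)\ge0$. By (M2) this vanishes, so $f$ is constant. Thus $M$ is recurrent.

Choose compactly supported smooth cutoffs $0\le\zeta_k\le1$ equal to $1$ on $M_k$. Put $w_k=G(\zeta_k|\Phi_0|)$. Each $G_i(\zeta_k|\Phi_0|)$ attains its maximum on $\operatorname{supp}\zeta_k$, where it is at most $G|\Phi_0|$. So $w_k$ is bounded. Also $Lw_k\ge-b_0\varphi_0$.

Choose a compact set $Y$ with $C_2\int_{M\setminus Y}\varphi_0\le\frac12$. Then (M1) gives
$$\sup w_k\le C_1b_0+C_2\int_Y\varphi_0\,G|\Phi_0|+\tfrac12\sup w_k.$$
So the $w_k$ are uniformly bounded. Since $G_k|\Phi_0|\le w_k$ on $M_k$, the function $G|\Phi_0|$ is bounded.

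In the stable case, (1.3) now shows that $s$ is bounded and $D''s\in L^2$. By (3.1), $D''e^s\in L^2$. Every metric that is mutually bounded with $K$ and has the same determinant lies in $\mathcal M(K)$. The remaining assertions therefore follow from Theorems A, B and C. ∎

## 6. Sharpness and scope

### 6.1. The solution can be unbounded and have infinite energy

Let $M=(\mathbb C\setminus\{0,1\})\times N$, where $N$ is a compact connected Gauduchon manifold, such as a point or a Hopf surface. The product with the Euclidean metric is Gauduchon.

This manifold is recurrent. Indeed, let $f$ be bounded with $Lf\ge0$. Its integral over $N$ is bounded and subharmonic on $\mathbb C\setminus\{0,1\}$, hence constant. So $Lf=0$. Applying this to $e^f$ shows that $f$ is constant.

Pull back an irreducible flat unitary bundle of rank two from $\mathbb C\setminus\{0,1\}$. Call it $(E,H)$, and take $\theta=0$. It is stable by (1.1).

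Choose disjoint discs $D_k\subset\mathbb C\setminus\{0,1\}$ of radius $2$, with centres $z_k\to\infty$. Choose smooth functions $\beta_k$ that vanish on $(-\infty,0]$ and whose derivatives:

- increase from $0$ to $1$ on $[0,1]$;
- equal $1$ on $[1,4^k+1]$;
- decrease to $0$ on $[4^k+1,4^k+2]$ and vanish afterwards.

Put $v_k=2^{-k}\beta_k(-\log|z-z_k|)$ and $v=\sum v_k$. Each $v_k$ is smooth and compactly supported in $D_k\times N$, and
$$\int|Lv_k|\le C2^{-k},\qquad\int Lv_k=0,\qquad\max v_k\ge2^k,\qquad\int|dv_k|^2\ge c>0.$$
By (1.2), $v$ is negligible.

In a parallel unitary frame over $D_k\times N$, put $K=\operatorname{diag}(e^{v_k},e^{-v_k})$. Elsewhere put $K=H$. Then $\Phi(K)\in L^1$ and $K\sim H$. By Theorem B, $K$ is stable. By Theorem A, $H$ is the only Hermitian–Einstein metric in $\mathcal M(K)$.

Here $s=\log(K^{-1}H)$ is unbounded and $D''s\notin L^2$. No Hermitian–Einstein metric with determinant $\det K$ is mutually bounded with $K$. So Theorem A covers stable bundles for which the conclusion of the earlier theorems is false, and for which (M) fails for every $\varphi_0$.

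### 6.2. Recurrence is necessary for the converse

Let $M$ be any transient Gauduchon manifold. Take $E=\mathcal O\oplus\mathcal O$, $\theta=0$, and $K=\operatorname{diag}(e^\gamma,e^{-\gamma})$. Then $\Phi(K)$ has compact support. The standard flat metric $H$ lies in $\mathcal M(K)$ and is mutually bounded with $K$. For the first summand $S$,
$$\delta(S,H)=0,\qquad\delta(S,K)=-\int L\gamma=\int V(1-\gamma)>0.$$
So Theorems B, C(1) and C(2) fail on every transient manifold.

### 6.3. Arbitrary Hermitian metrics

The Hermitian–Einstein equation and recurrence depend only on the conformal class of $\omega$. For $n=1$ every metric is Gauduchon. For $n\ge2$, the metric $\rho^{1/(n-1)}\omega$ is Gauduchon exactly when $L^*\rho=0$.

A positive solution $\rho$ exists on every connected non-compact Hermitian manifold, by the following standard argument. Choose a nonzero $q_i\ge0$ in $C_c^\infty(M_i\setminus\overline{M_{i-1}})$. By the Fredholm alternative, $-L^*\rho_i=q_i$ has a solution on $M_i$ with zero boundary values. It is nonnegative by duality with the maximum principle for $L$, and hence positive inside $M_i$. Normalize $\rho_i$ at a fixed point. Harnack's inequality gives a subsequence converging to a positive solution.

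In the recurrent case the Gauduchon representative is unique up to scale. To see this, suppose that $\omega$ is Gauduchon and that $\rho>0$ satisfies $L^*\rho=0$. Put $c=\min_B\rho$. Then $P^*\rho\ge cV$, so $\rho\ge c\chi_i$, and $c\chi_i\to c$. Thus $\rho$ attains its minimum and is constant.

Our theorems therefore apply on every connected non-compact Hermitian manifold, with integrability and degrees computed in a Gauduchon representative of the conformal class.
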